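\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,thmtools}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{mdframed}

\declaretheoremstyle[headfont=\bfseries,bodyfont=\itshape]{myplain}
\declaretheoremstyle[headfont=\bfseries,bodyfont=\normalfont]{mydefinition}
\declaretheoremstyle[headfont=\itshape,bodyfont=\normalfont,qed=$\diamond$]{myremark}
\declaretheorem[style=myplain,numberwithin=section,name=Theorem]{theo}
\declaretheorem[style=myplain,sharenumber=theo,name=Lemma]{lemma}
\declaretheorem[style=myplain,sharenumber=theo,name=Proposition]{prop}
\declaretheorem[style=mydefinition,sharenumber=theo,name=Definition]{definition}
\declaretheorem[style=myremark,sharenumber=theo,name=Remark]{rem}
\numberwithin{equation}{section}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

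\newcommand{\dA}{d_{D}}
\newcommand{\OA}{\Omega_{D}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\mk}{\mathsf{M}K}
\newcommand{\mc}{\mathsf{M}R}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[The Shifted Symplectic-to-Contact Dictionary]{A Short Proof of the Shifted Symplectic-to-Contact Dictionary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Maglio, Tortorella and Vitagliano that \emph{$+1$-shifted contact structures} are equivalent to \emph{$+1$-shifted symplectic Atiyah forms}, and that they descend to differentiable stacks. The Morita curvature and the Atiyah form are multiplicative $2$-forms on two different VB groupoids. We observe that they have the same \emph{null spaces}, and that these spaces, together with a dimension count, control both non-degeneracy and Morita invariance. The argument needs no mapping cones and no representations up to homotopy.
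\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $1$-form $\theta$ with values in a line bundle $L\to M$ is a \emph{contact form} if it has no zeros and its curvature, an $L$-valued $2$-form on $\ker\theta$, is non-degenerate. Equivalently, the differential of $\theta$ on the Atiyah algebroid $DL$ is a \emph{symplectic Atiyah form} \cite{V}. This is the first entry of the Symplectic-to-Contact Dictionary.

Maglio, Tortorella and Vitagliano \cite{MTV} extended this entry to differentiable stacks (see also \cite{Mag}, and \cite{Ber,IB} for Derived Algebraic Geometry). To a multiplicative line bundle valued $1$-form $\theta$ on a Lie groupoid $G\rightrightarrows M$, possibly with zeros, they attach a VB groupoid, the \emph{Morita kernel}, and a morphism from it to its twisted dual, the \emph{Morita curvature}. They speak of a \emph{$+1$-shifted contact structure} when this morphism is a Morita map. Their main result is (T1) below, while (T2) and (T3) make it a statement about stacks.
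\medskip
\begin{mdframed}
\begin{enumerate}
\item[(T1)] $+1$-shifted contact structures are in bijection with $+1$-shifted symplectic Atiyah forms, compatibly with gauge transformations and Morita equivalence \cite[Theorem 5.32]{MTV}.
\item[(T2)] The contact condition is preserved and reflected by pull-back along VB Morita maps \cite[Theorem 5.24]{MTV}.
\item[(T3)] Contact Morita equivalence is an equivalence relation, and $+1$-shifted contact structures can be transferred along any given VB Morita equivalence, uniquely up to gauge transformations \cite[Proposition 5.28, Theorem 5.29]{MTV}.
\end{enumerate}
\end{mdframed}
\medskip
In \cite{MTV}, (T1) is obtained by computing the structure maps of the dual of the Morita kernel, checking the curvature against them, and comparing two mapping cones. The proof of (T2) goes through the Morita invariance of the kernel, of its dual and of the curvature, and through representations up to homotopy. For (T3) the Morita invariance theorem of \cite{DE} is invoked.

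The aim of this paper is to prove (T1)--(T3) without these steps. The idea is the following. The Atiyah groupoid and the Morita kernel are both obtained by adding one coordinate to $TG$. Besides $\theta$, a second multiplicative $1$-form $\eta$, which comes from a connection, enters the formulas. In the Atiyah groupoid, $\eta$ twists the groupoid structure and $\theta$ twists the $2$-form. In the Morita kernel the two roles are exchanged. The vectors killed by the source, the target and the $2$-form do not see this exchange, and they are all that matters for non-degeneracy.

Several ingredients are known. Measuring non-degeneracy by such vectors and a dimension count goes back to the presymplectic groupoids of Bursztyn, Crainic, Weinstein and Zhu \cite{BCWZ}. For its relation to quasi-isomorphisms and Morita maps see \cite{Xu} and \cite[Section 5.2]{dHO}. Our Lemma \ref{lem:null} extends this circle of facts from $TG$ to any VB groupoid. Conditions of the same kind define the precontact groupoids of \cite{IW,V,ST}, and \cite{MTV} notes that those of \cite{V} rephrase its untwisted structures. Our contribution is to apply the criterion to the Morita curvature itself, and to derive (T1) and (T2) from the resulting equality of null spaces. The partition of unity argument for (T3) is of a classical type (compare \cite{Beh,Cr}, and see \cite{Bra} on explicit transfer of cocycles).

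Section \ref{sec:atiyah} fixes the notation for Atiyah forms. Section \ref{sec:vb} recalls the general facts on VB groupoids that we use, and proves the criterion and the transfer lemma. Section \ref{sec:contact} contains the proofs of (T1)--(T3). The $0$-shifted analogues are treated, for completeness, in Appendix \ref{app:0}. We take definitions from \cite{MTV}, but none of its results.

Manifolds, including arrow spaces, are Hausdorff, second countable and of pure dimension. For Lie groupoids we refer to \cite{Mac,MM}.

\section{Atiyah Forms}\label{sec:atiyah}

The material of this section is standard, see \cite{V}. Let $L\to M$ be a line bundle. Its \emph{Atiyah algebroid} $DL$ has the derivations of $L$ as sections. The symbol $DL\to TM$ is onto, and its kernel is spanned by the identity derivation $\I$. \emph{Atiyah forms} are $L$-valued alternating forms on $DL$. They make up the de Rham complex $(\OA^\bullet(L),\dA)$ of the tautological representation, and
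\begin{equation}\label{eq:cartan}
\dA\iota_\I+\iota_\I\dA=\operatorname{id}.
\end{equation}
Via the symbol we identify $\Omega^\bullet(M,L)$ with $\ker\iota_\I\subseteq\OA^\bullet(L)$. By \eqref{eq:cartan}, every Atiyah form can be written uniquely as $\dA\beta+\gamma$ with $\beta,\gamma\in\Omega^\bullet(M,L)$.

An \emph{LB morphism} is a morphism $F$ of line bundles which is bijective on fibers. It induces a map $DF$ of Atiyah algebroids, and pull-backs $F^*$ of connections, of line bundle valued forms and of Atiyah forms. Pull-backs commute with $\dA$ and $\iota_\I$.

A connection $\nabla$ on $L$ splits $DL$ as $TM\oplus\R$, with $(v,r)$ standing for $\nabla_v+r\I$. We regard $r$ as a linear form on $DL$, and we write $(\phi\wedge\psi)(w,w')=\phi(w)\psi(w')-\phi(w')\psi(w)$. Substituting $\nabla_v+r\I$ in the Koszul formula for $\dA$ gives
\begin{equation}\label{eq:dD}
\dA\theta=d^\nabla\theta+r\wedge\theta,\qquad\theta\in\Omega^1(M,L).
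\end{equation}

\section{Multiplicative Forms on VB Groupoids}\label{sec:vb}

\subsection{VB Groupoids and LB Groupoids}

Let $G\rightrightarrows M$ be a Lie groupoid, with Lie algebroid $A=\ker ds|_M$ and anchor $\rho=dt|_A$. Objects are identified with units. A \emph{VB groupoid} (VBG) over $G$ is a Lie groupoid $V\rightrightarrows V_M$ in the category of vector bundles, with base $G\rightrightarrows M$. Its \emph{core} is $C=\ker s|_M$, so that $V|_M=V_M\oplus C$. Its \emph{fiber} over $x\in M$ is the $2$-term complex $t\colon C_x\to V_{M,x}$.

A Lie groupoid morphism $f\colon(H\rightrightarrows N)\to(G\rightrightarrows M)$ is a \emph{Morita map} if it identifies $H$ with $N\times_MG\times_MN$, and the map $G\mathbin{{}_s\times_f}N\to M$, $(g,p)\mapsto t(g)$, is a surjective submersion. A \emph{VB Morita map} is a VBG morphism which is a Morita map. Two VBGs are \emph{VB Morita equivalent} if both receive VB Morita maps from a third one.

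\begin{theo}[{del Hoyo--Ortiz \cite[Theorem 3.5, Corollary 3.8]{dHO}}]\label{theo:dHO}
A VBG morphism is a VB Morita map if and only if it covers a Morita map and induces quasi-isomorphisms on all fibers. The differential of a Morita map is a VB Morita map between the tangent groupoids.
\end{theo}

An \emph{LB groupoid} (LBG) is a VBG $L\rightrightarrows L_M$ in which $L$ and $L_M$ are line bundles. Its core is zero. Hence a VB Morita map between LBGs is the same as a VBG morphism which is an LB morphism and covers a Morita map.

\begin{rem}\label{rem:span}
A VB Morita equivalence $L_1\xleftarrow{F_1}V\xrightarrow{F_2}L_2$ between LBGs can always be realized by an LBG. Indeed, let $f_i$ be the base map of $F_i$, and let $C$ be the core of $V$. By Theorem \ref{theo:dHO}, both $F_i$ are onto on fibers, with kernel $t(C)$ on objects, hence with kernel $s^{-1}(t(C))$ on arrows. So $f_1^*L_1\cong f_2^*L_2$, and this LBG can replace $V$.
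\end{rem}

Fix an LBG $L$ over $G$. The face maps of its nerve are LB morphisms. The alternating sum of the pull-backs along them is a differential $\partial$, both on line bundle valued forms and on Atiyah forms, and it commutes with $\dA$ and $\iota_\I$. In low degrees, $\partial=s^*-t^*$ and $\partial=\pr_1^*+\pr_2^*-m^*$. A form on $G$ killed by $\partial$ is \emph{multiplicative}. In formulas over a composable pair $(g,h)$, the lines $L_g,L_h,L_{gh}$ are identified with $L^{(2)}_{(g,h)}$ via $\pr_1,\pr_2,m$.

We need two standard constructions. First, $DL\rightrightarrows DL_M$ is a VBG, whose nerve is obtained by applying $D$ to that of $L$ \cite{ETV}. Second, any VBG $V$ over $G$ has a \emph{twisted dual} VBG $V^\dag=\operatorname{Hom}(V,L)\rightrightarrows C^\dag=\operatorname{Hom}(C,L_M)$, namely the dual of \cite[Section 11.2]{Mac} with coefficients in $L$. Elements $\psi\in V^\dag_g$ and $\psi'\in V^\dag_h$ are composable, with product $\Psi$, exactly when
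\begin{equation}\label{eq:dual}
\Psi(vv')=\psi(v)+\psi'(v')\quad\text{for all composable }v\in V_g,\ v'\in V_h.
\end{equation}
Units of $V^\dag$ are identified with $C^\dag$ by restriction to $C$, and its core is identified with $V_M^\dag$ by restriction to $V_M$. The fibers of $V^\dag$ are then the transposes $V_{M,x}^\dag\to C_x^\dag$ of those of $V$. For example, $(DL)^\dag=J^1L$.

\subsection{Null Spaces}

A skew-symmetric form $B\colon\wedge^2V\to L$ on a VBG is \emph{multiplicative} if
\[
B(vv',ww')=B(v,w)+B(v',w')
\]
whenever $(v,v')$ and $(w,w')$ are composable pairs over the same point of $G^{(2)}$. By \eqref{eq:dual}, this says that the flat map $B\colon V\to V^\dag$, $v\mapsto B(v,-)$, preserves products, i.e.~that it is a VBG morphism. The \emph{null space} of $B$ at $g\in G$ is
\[
\N_g(B)=\{v\in V_g: s(v)=0,\ t(v)=0,\ B(v,-)=0\}.
\]

\begin{lemma}\label{lem:null}
Let $B$ be a multiplicative $2$-form on $V$. Then:
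\begin{itemize}
\item[\emph{i)}] $B(\ker s,\ker t)=0$;
\item[\emph{ii)}] $\N_{s(g)}(B)\cong\N_g(B)\cong\N_{t(g)}(B)$ for every $g\in G$;
\item[\emph{iii)}] $B\colon V\to V^\dag$ is a VB Morita map if and only if $\rank V=2\rank V_M$ and $\N_x(B)=0$ for all $x\in M$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $v,w\in V_g$ satisfy $s(v)=0$ and $t(w)=0$. Put $x=s(g)$ and $w'=0_{g^{-1}}w$. Then $B(v,w)=B(v0_x,0_gw')=B(v,0_g)+B(0_x,w')=0$.

ii) Let $(g,h)\in G^{(2)}$ and $v\in\N_g(B)$. Every element of $V_{gh}$ is a product $ww'$ over $(g,h)$, and $B(v0_h,ww')=B(v,w)=0$. So right multiplication by $0_h$ maps $\N_g(B)$ to $\N_{gh}(B)$, and right multiplication by $0_{h^{-1}}$ inverts it. The same holds on the left.

iii) Let $K$ and $Q$ be the kernel and the cokernel of $t\colon C_x\to V_{M,x}$. The maps $K\to Q^\dag$ and $Q\to K^\dag$ induced by $B$ in cohomology are, up to sign, the two flat maps of the pairing
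\[
K\times Q\to L_x,\qquad(c,[v])\mapsto B(c,v).
\]
By Theorem \ref{theo:dHO}, $B$ is VB Morita if and only if this pairing is perfect for all $x$. This means that $\dim K=\dim Q$ and that the left kernel vanishes. Now $\dim K-\dim Q=\rank V-2\rank V_M$. Moreover $B(K,C_x)=0$ by i), and $V_x=V_{M,x}\oplus C_x$, so the left kernel is $\N_x(B)$.
\end{proof}

\subsection{Transfer of Multiplicative \texorpdfstring{$1$}{1}-Forms}

Let $\theta\in\Omega^1(G,L)$ be multiplicative. If $\gamma,\gamma'$ are pointwise composable LB morphisms from a line bundle to $L$, then
\begin{equation}\label{eq:add}
(\gamma\gamma')^*\theta=\gamma^*\theta+\gamma'^*\theta,\quad\text{whence}\quad(\gamma^{-1})^*\theta=-\gamma^*\theta,
\end{equation}
where $\gamma^{-1}$ is the pointwise groupoid inverse. Write $\theta\sim\tilde\theta$ if $\theta-\tilde\theta=\partial\beta$ for some $\beta\in\Omega^1(M,L_M)$. The next lemma is a special case of \cite[Theorem 8.8]{DE}. We prove it directly. It is used for (T3), but not for (T1) or (T2).

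\begin{lemma}\label{lem:transfer}
Let $(F,f)\colon(L';H\rightrightarrows N)\to(L;G\rightrightarrows M)$ be a VB Morita map of LBGs. Then $F^*$ induces a bijection between $\sim$-classes of multiplicative $1$-forms.
\end{lemma}

\begin{proof}
Choose local sections of $G\mathbin{{}_s\times_f}N\to M$ over an open cover $\{U_i\}$, and a subordinate partition of unity $\{\chi_i\}$. As $s,t,F$ are bijective on fibers, the sections lift to LB morphisms $n_i\colon L_M|_{U_i}\to L'_N$ and $c_i\colon L_M|_{U_i}\to L$ such that $c_i(\mu)$ is an arrow $Fn_i(\mu)\to\mu$. As $F$ is fully faithful, there are unique LB morphisms $h_{ij}$ and $b_i$ into $L'$, defined over $t^{-1}U_i\cap s^{-1}U_j$ and over $f^{-1}U_i$ respectively, with
\begin{align}
h_{ij}(\ell)&\colon n_j(s\ell)\to n_i(t\ell),&Fh_{ij}(\ell)&=c_i(t\ell)^{-1}\,\ell\,c_j(s\ell),\label{eq:h}\\
b_i(\mu')&\colon n_i(F\mu')\to\mu',&Fb_i(\mu')&=c_i(F\mu').\notag
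\end{align}
By faithfulness,
\begin{equation}\label{eq:hh}
h_{ik}(\ell_1\ell_2)=h_{ij}(\ell_1)h_{jk}(\ell_2),\qquad h_{ij}(F\ell')=b_i(t\ell')^{-1}\,\ell'\,b_j(s\ell').
\end{equation}

For surjectivity, let $\theta'\in\Omega^1(H,L')$ be multiplicative, and put
\[
\theta=\sum\nolimits_{i,j}(t^*\chi_i)(s^*\chi_j)\,h_{ij}^*\theta'\in\Omega^1(G,L).
\]
By \eqref{eq:add} and \eqref{eq:hh}, wherever the terms are defined,
\[
m^*h_{ik}^*\theta'=\pr_1^*h_{ij}^*\theta'+\pr_2^*h_{jk}^*\theta',\qquad F^*h_{ij}^*\theta'=\theta'+s^*b_j^*\theta'-t^*b_i^*\theta'.
\]
Multiply the first identity at $(g_1,g_2)$ by $\chi_i(tg_1)\chi_j(sg_1)\chi_k(sg_2)$ and sum, to get $\partial\theta=0$. Multiply the second by $f^*(t^*\chi_i\,s^*\chi_j)$ and sum, to get $F^*\theta=\theta'+\partial\sum_i(f^*\chi_i)\,b_i^*\theta'$.

For injectivity, let $\theta$ be multiplicative with $F^*\theta=\partial\beta'$. Pull this equation back along $h_{ij}$. By \eqref{eq:add} and \eqref{eq:h} we get $\theta=s^*\beta_j-t^*\beta_i$, where $\beta_i=n_i^*\beta'-c_i^*\theta$. Multiplying by $t^*\chi_i\,s^*\chi_j$ and summing gives $\theta=\partial\sum_i\chi_i\beta_i$.
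\end{proof}

\section{\texorpdfstring{$+1$}{+1}-Shifted Contact Structures}\label{sec:contact}

Throughout this section $L\rightrightarrows L_M$ is an LBG over $G\rightrightarrows M$. Fix a connection $\nabla$ on $L_M$, and put $\eta=s^*\nabla-t^*\nabla\in\Omega^1(G)$.

\subsection{Morita Kernel and Morita Curvature}

Let $\theta\in\Omega^1(G,L)$ be multiplicative, and let $\kappa\in\Omega^2(M,L_M)$. The \emph{Morita kernel} of $\theta$ is $\mk_\theta=TG\oplus L\rightrightarrows TM\oplus L_M$, with
\begin{equation}\label{eq:MK}
\begin{gathered}
s(v,\lambda)=\big(ds(v),s(\lambda)\big),\qquad t(v,\lambda)=\big(dt(v),t(\lambda+\theta(v))\big),\\
(v_1,\lambda_1)(v_2,\lambda_2)=(v_1v_2,\lambda_2).
\end{gathered}
\end{equation}
It is a VBG. Indeed, since $\theta$ is multiplicative, the maps $\mu\mapsto t(s_g^{-1}\mu+\theta(v))$, $v\in T_gG$, define an action of $TG$ on $TM\oplus L_M\to TM$. The Morita kernel is the action groupoid, and its structure maps are linear.

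Regard $\lambda$ as an $L$-valued linear form on $\mk_\theta$. The \emph{Morita curvature} of $(\theta,\kappa)$ is the $2$-form
\begin{equation}\label{eq:MR}
\mc=d^{t^*\nabla}\theta+\partial\kappa+\lambda\wedge\eta
\end{equation}
on $\mk_\theta$. Its flat map is the matrix
$\left(\begin{smallmatrix}d^{t^*\nabla}\theta+\partial\kappa&\eta\\-\eta&0\end{smallmatrix}\right)$
by which the Morita curvature is defined in \cite{MTV}.

\begin{prop}\label{prop:mult}
The form $\mc$ is multiplicative. Hence $\mc\colon\mk_\theta\to\mk_\theta^\dag$ is a VBG morphism.
\end{prop}

\begin{proof}
Let the subscripts $1,2,12$ denote pull-back to composable pairs along $\pr_1,\pr_2,m$, and put $\tilde\nabla=t^*\nabla$. From $t\circ m=t\circ\pr_1$, $t\circ\pr_2=s\circ\pr_1$ and $s\circ m=s\circ\pr_2$ we get
\[
\tilde\nabla_{12}=\tilde\nabla_1,\qquad\tilde\nabla_2=\tilde\nabla_1+\eta_1,\qquad\eta_{12}=\eta_1+\eta_2.
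\]
By \eqref{eq:MK}, $\lambda_{12}=\lambda_2$ and $\lambda_1=\lambda_2+\theta_2$. Therefore
\begin{align*}
\partial(d^{\tilde\nabla}\theta)&=d^{\tilde\nabla_1}(\theta_1+\theta_2-\theta_{12})+\eta_1\wedge\theta_2=\eta_1\wedge\theta_2,\\
\partial(\lambda\wedge\eta)&=(\lambda_1-\lambda_2)\wedge\eta_1=\theta_2\wedge\eta_1.
\end{align*}
The two terms cancel, and $\partial\partial\kappa=0$.
\end{proof}

The formula for $\partial(d^{\tilde\nabla}\theta)$ also appears in \cite[Remark 5.15]{MTV}, where a proof based on it is suggested but not carried out.

\subsection{The Dictionary}

The following definitions are those of \cite{MTV}.

\begin{definition}
A \emph{$+1$-shifted contact structure} on $L$ is a pair $(\theta,\kappa)$ as above such that $\mc\colon\mk_\theta\to\mk_\theta^\dag$ is a VB Morita map. Its \emph{gauge transformation} by $(\beta,\gamma)\in\Omega^1(M,L_M)\oplus\Omega^2(M,L_M)$ is $(\theta+\partial\beta,\kappa+\gamma)$.

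A \emph{$+1$-shifted symplectic Atiyah form} on $L$ is a pair $(\omega,\Omega)\in\OA^2(L)\oplus\OA^3(L_M)$ such that
\begin{equation}\label{eq:closed}
\partial\omega=0,\qquad\dA\omega=\partial\Omega,\qquad\dA\Omega=0,
\end{equation}
and $\omega\colon DL\to J^1L$ is a VB Morita map. Its \emph{gauge transformation} by $\alpha\in\OA^2(L_M)$ is $(\omega+\partial\alpha,\Omega+\dA\alpha)$.

Two LBGs $L_1,L_2$ carrying structures of the first (resp.~second) kind are \emph{contact} (resp.~\emph{symplectic}) \emph{Morita equivalent} if there are VB Morita maps of LBGs $L_1\leftarrow L'\to L_2$ such that the two pull-backs to $L'$ differ by a gauge transformation.
\end{definition}

For a multiplicative $\theta\in\Omega^1(G,L)$ and $g\in G$, set
\[
\N_g(\theta)=\big\{v\in T_gG: ds(v)=0,\ dt(v)=0,\ \theta(v)=0,\ \eta(v)=0,\ \iota_vd^{t^*\nabla}\theta=0\big\}.
\]

\begin{theo}\label{theo:main}
The assignment
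\begin{equation}\label{eq:dict}
(\theta,\kappa)\mapsto(\omega,\Omega)=(\dA\theta+\partial\kappa,\ \dA\kappa)
\end{equation}
is a bijection between $+1$-shifted contact structures and $+1$-shifted symplectic Atiyah forms on $L$. Both classes are stable under gauge transformations, and the bijection intertwines gauge equivalence and contact/symplectic Morita equivalence. Moreover, a pair $(\theta,\kappa)$ with $\partial\theta=0$ is a $+1$-shifted contact structure if and only if
\begin{equation}\label{eq:crit}
\dim G=2\dim M+1\quad\text{and}\quad\N_x(\theta)=0\ \text{ for all }x\in M.
\end{equation}
\end{theo}

\begin{proof}
By \eqref{eq:cartan}, the map \eqref{eq:dict} is a bijection from the pairs with $\partial\theta=0$ to the solutions of \eqref{eq:closed}, with inverse $(\omega,\Omega)\mapsto(\iota_\I\omega,\iota_\I\Omega)$. We compare the two non-degeneracy conditions by computing null spaces.

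Split $DL=TG\oplus\R$ using $t^*\nabla$, and $DL_M=TM\oplus\R$ using $\nabla$. Since $t^*\nabla=s^*\nabla-\eta$, and by \eqref{eq:dD},
\begin{equation}\label{eq:DL}
\begin{gathered}
Ds(v,r)=\big(ds(v),r-\eta(v)\big),\qquad Dt(v,r)=\big(dt(v),r\big),\\
\omega=d^{t^*\nabla}\theta+\partial\kappa+r\wedge\theta.
\end{gathered}
\end{equation}
By \eqref{eq:MK} and \eqref{eq:DL}, in either VBG an element with zero source and zero target has the form $(v,0)$ with $v\in\ker ds\cap\ker dt$. For such $v$ we have $\iota_v\partial\kappa=0$, and the remaining conditions read as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\text{zero source and target}&\text{in the kernel of the $2$-form}\\\hline
(DL,\omega)&\eta(v)=0&\iota_vd^{t^*\nabla}\theta=0\ \text{ and }\ \theta(v)=0\\
(\mk_\theta,\mc)&\theta(v)=0&\iota_vd^{t^*\nabla}\theta=0\ \text{ and }\ \eta(v)=0
\end{array}
\]
Thus
\begin{equation}\label{eq:equal}
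\N_g(\omega)=\N_g(\theta)=\N_g(\mc).
\end{equation}
Both VBGs have rank $\dim G+1$ on arrows and $\dim M+1$ on objects. By Lemma \ref{lem:null}.iii), each of $\omega$ and $\mc$ is VB Morita if and only if \eqref{eq:crit} holds. This proves the bijection and the last claim.

The map \eqref{eq:dict} turns the gauge transformation by $(\beta,\gamma)$ into that by $\alpha=\dA\beta+\gamma$, and every $\alpha$ arises in this way. Gauge transformations preserve non-degeneracy, because $\iota_\delta\partial\alpha=0$ for $\delta\in\ker Ds\cap\ker Dt$, so that $\N_g(\omega+\partial\alpha)=\N_g(\omega)$. Finally, \eqref{eq:dict} commutes with pull-backs, so it matches the two notions of Morita equivalence.
\end{proof}

Since $\omega$ does not involve $\nabla$, neither the contact condition nor the spaces $\N_g(\theta)$ depend on the connection.

\subsection{Morita Invariance}

\begin{theo}\label{theo:pullback}
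Let $(F,f)\colon(L';H\rightrightarrows N)\to(L;G\rightrightarrows M)$ be a VB Morita map of LBGs. Let $\theta\in\Omega^1(G,L)$ be multiplicative, and let $\kappa\in\Omega^2(M,L_M)$. Then $(\theta,\kappa)$ is a $+1$-shifted contact structure if and only if $(F^*\theta,F^*\kappa)$ is one.
\end{theo}

\begin{proof}
We compare the conditions \eqref{eq:crit}. Let $p\in N$ and $x=f(p)$. By Theorem \ref{theo:dHO}, $df$ identifies the kernel and the cokernel of the anchor of $H$ at $p$ with those of $\rho$ at $x$. In particular $\dim H-2\dim N=\dim G-2\dim M$. Every orbit of $G$ meets $f(N)$, so by Lemma \ref{lem:null}.ii) and \eqref{eq:equal} it is enough to prove that $\N_p(F^*\theta)\cong\N_x(\theta)$.

Use the connection $F^*\nabla$ on $L'_N$. Then the forms defining $\N_p(F^*\theta)$ are the pull-backs of those defining $\N_x(\theta)$. Hence $df$ identifies $\N_p(F^*\theta)$ with the space of those $a\in\ker\rho_x$ for which $\theta(a)=0$, $\eta(a)=0$, and $\iota_ad^{t^*\nabla}\theta$ vanishes on $df(T_pH)$. We have to show that $\iota_ad^{t^*\nabla}\theta=0$ for such an $a$.

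The element $(a,0)\in\mk_\theta$ has zero source and zero target, and $\mc((a,0),(w,\lambda))=d^{t^*\nabla}\theta(a,w)$. We have $(w,0)\in\ker s$ for $w\in\ker ds$, and $(w,-\theta(w))\in\ker t$ for $w\in\ker dt$. By Lemma \ref{lem:null}.i), $\iota_ad^{t^*\nabla}\theta$ therefore vanishes on $\ker ds+\ker dt=A_x+\rho(A_x)$. As $df$ is onto on cokernels, $T_xG=A_x+\rho(A_x)+df(T_pN)$, and we are done.
\end{proof}

\begin{theo}\label{theo:stack}
Contact Morita equivalence is an equivalence relation. If $(\theta_1,\kappa_1)$ is a $+1$-shifted contact structure on $L_1$, and $L_2$ is a VB Morita equivalent LBG, then $L_2$ carries a contact Morita equivalent $+1$-shifted contact structure. For any given VB Morita maps of LBGs $L_1\xleftarrow{F_1}L'\xrightarrow{F_2}L_2$, there is exactly one such structure, up to gauge transformations, for which $(F_1,F_2)$ realizes the equivalence.
\end{theo}

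\begin{proof}
Two pairs are gauge equivalent exactly when their $1$-forms are related by $\sim$, so we may disregard the $2$-forms. Maps $F_1,F_2$ as in the statement exist by Remark \ref{rem:span}. By Lemma \ref{lem:transfer} there is a multiplicative $\theta_2$, unique up to $\sim$, with $F_2^*\theta_2\sim F_1^*\theta_1$. It is a $+1$-shifted contact structure by Theorem \ref{theo:pullback} and gauge invariance.

In the first claim only transitivity needs a proof. Let
\[
L_1\xleftarrow{F_1}L'\xrightarrow{F_2}L_2\xleftarrow{F_3}L''\xrightarrow{F_4}L_3
\]
be two contact Morita equivalences. The weak fiber product $P$ of the Morita maps $F_2,F_3$ is a Lie groupoid, and its projections $p',p''$ to $L',L''$ are Morita maps \cite[Proposition 5.12]{MM}. Its objects are the triples $(\mu',\ell,\mu'')$ with $\ell\colon F_2\mu'\to F_3\mu''$. All maps involved are LB morphisms, so $P$ is an LBG over the weak fiber product of the bases. The LB morphism $\tau(\mu',\ell,\mu'')=\ell$ satisfies $F_3p''(e)=\tau(te)\,F_2p'(e)\,\tau(se)^{-1}$ for every arrow $e\in P$. By \eqref{eq:add}, $(F_3p'')^*\theta_2=(F_2p')^*\theta_2-\partial\tau^*\theta_2$. Hence
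\[
(F_1p')^*\theta_1\sim(F_2p')^*\theta_2\sim(F_3p'')^*\theta_2\sim(F_4p'')^*\theta_3.\qedhere
\]
\end{proof}

By Theorem \ref{theo:main}, the last two theorems also hold for $+1$-shifted symplectic Atiyah forms.

\begin{rem}
The uniqueness clause of \cite[Theorem 5.29]{MTV} has to be read with the Morita equivalence fixed, as in Theorem \ref{theo:stack}. Take the group $G=(\R,+)$, with coordinate $z$, and the trivial LBG. By \eqref{eq:crit}, $dz$ and $2dz$ are $+1$-shifted contact structures. Multiplication by $2$ on the fibers of $L$ makes them contact Morita equivalent. They are not gauge equivalent, because $M$ is a point.
\end{rem}

\appendix

\section{The \texorpdfstring{$0$}{0}-Shifted Case}\label{app:0}

By \eqref{eq:DL}, the symbol identifies the core of $DL$ with $A$, and the fibers of $DL$ are given by $\mathcal D=(\rho,\eta)\colon A\to DL_M=TM\oplus\R$. An Atiyah form $\omega\in\OA^2(L_M)$ with $\partial\omega=0$ and $\dA\omega=0$ is \emph{$0$-shifted symplectic} if, at every point,
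\begin{equation}\label{eq:0nd}
\ker\mathcal D=0\quad\text{and}\quad\im\mathcal D=\ker\omega.
\end{equation}
A form $\theta\in\Omega^1(M,L_M)$ with $\partial\theta=0$ is a \emph{$0$-shifted contact structure} if the vertical arrows of
\begin{equation}\label{eq:0MR}
\begin{tikzcd}
A\arrow[r,"\rho"]\arrow[d,"-\eta"']&TM\arrow[r,"\theta"]\arrow[d,"d^\nabla\theta"]&L_M\arrow[d,"\eta^\dag"]\\
M\times\R\arrow[r,"\theta^\dag"']&T^\dag M\arrow[r,"\rho^\dag"']&A^\dag
\end{tikzcd}
\end{equation}
form a quasi-isomorphism at every point. The following statement is \cite[Theorems 4.17 and 4.21]{MTV}. For its first half we keep the comparison of cones from that paper. The second half is proved without representations up to homotopy.

\begin{theo}
The map $\theta\mapsto\dA\theta$ is a bijection between $0$-shifted contact structures and $0$-shifted symplectic Atiyah forms. Pull-back along a VB Morita map of LBGs is a bijection between $0$-shifted contact structures.
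\end{theo}

\begin{proof}
By \eqref{eq:cartan}, $\theta\mapsto\omega=\dA\theta$ matches $\partial$-closed $1$-forms with Atiyah $2$-forms killed by $\partial$ and $\dA$. From $s^*\omega=t^*\omega$ we get $\omega\circ\mathcal D=0$. By \eqref{eq:dD}, this says that \eqref{eq:0MR} is a cochain map between complexes, and its cone is
\[
0\longrightarrow A\xrightarrow{-\mathcal D}DL_M\xrightarrow{\ \omega\ }J^1L_M\xrightarrow{\mathcal D^\dag}A^\dag\longrightarrow0.
\]
The cone is self-dual up to signs, so it is exact if and only if \eqref{eq:0nd} holds.

Now let $(F,f)$ be as in Lemma \ref{lem:transfer}, and keep the notation of its proof. If $\partial\theta'=0$ on $N$, pulling back along $h_{ij}$ gives $s^*n_j^*\theta'=t^*n_i^*\theta'$. So the forms $n_i^*\theta'$ glue to a $\partial$-closed form $\theta$, and pulling back along $b_i$ gives $F^*\theta=\theta'$. This $\theta$ is unique, since pulling back $\partial\theta=0$ along $c_i$ gives $\theta=n_i^*F^*\theta$ on $U_i$.

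The complex $\mathcal D$ is an extension of the complex $\rho$ by $0\to\R$. By Theorem \ref{theo:dHO} and the five lemma, $DF$ identifies $\ker\mathcal D$ and $\coker\mathcal D$ at $p\in N$ with those at $f(p)$. So \eqref{eq:0nd} holds for $F^*\omega$ at $p$ if and only if it holds for $\omega$ at $f(p)$. It remains to see that \eqref{eq:0nd} is constant along orbits. Let $K_s,K_t\subseteq D_gL$ be the kernels of $Ds,Dt$. Right multiplication by $0_g$ identifies $A_{t(g)}$ with $K_s$, and $\mathcal D$ with $Dt|_{K_s}$. Hence \eqref{eq:0nd} holds at $t(g)$ if and only if $K_s\cap K_t=0$ and $K_s+K_t=\ker(t^*\omega)_g$. By inversion, it holds at $s(g)$ if and only if the same is true with $s^*\omega$ in place of $t^*\omega$. These two forms are equal.
\end{proof}

\end{document}
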